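# Doublon topology and towers of edge states in the bosonic orbital Su-Schrieffer-Heeger model at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two bosons with orbital angular momentum $l=1$ in a dimerized lattice of rings, at any on-site interaction $U\neq0$. In the bulk, we prove that doublon bands of equal parity above the scattering continuum never touch and carry the single-particle Zak phase. At an edge, the number of two-boson bound states is unbounded. They form two towers in the trivial phase and three in the topological phase, and we count them up to a bounded remainder as the ratio of the two orbital bandwidths tends to zero. In the topological phase, arbitrarily many of them are bound states in the continuum. Finally, we give in closed form a single-site potential that removes the upper tower and restores the topological edge doublon at any $U$.

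## I. Introduction

In the Su-Schrieffer-Heeger (SSH) chain, a quantized Zak phase decides whether an edge hosts a localized state [1,2]. This link weakens as soon as two particles interact. Bound pairs, or doublons [3], have Zak phases of their own, but they also feel an interaction-induced potential at the boundary.

For the scalar SSH chain, the bulk doublon dispersion is known exactly, the Zak phases have been computed, and a few edge doublons have been found numerically and perturbatively [4,5]. Multiband doublons obey a nonlinear eigenvalue problem, whose topology has been treated mainly at strong coupling [6]. In that limit the boundary potential can be cancelled at second order in the hopping [7], most recently with spin-dependent edge potentials [8]. Impurities can bind pairs inside the continuum [9,10], and in continuous space a boundary can bind finitely many pair states [11]. For hard-core particles of unequal mass, freezing the heavy particle explains families of localized states seen numerically in finite chains [12].

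Nicolau *et al.* [13] introduced the orbital SSH model, in which each site carries two circulation states. They described its doublons for decoupled dimers and at second order in the inverse interaction. In the latter limit they found one edge doublon per edge for each of the three on-site pair states, once the edge is compensated. They also suggested that some uncompensated edge states are bound states in the continuum.

Here we remove both restrictions and allow any dimerization and any $U\ne0$. We determine the bulk topology by a convexity argument. We then show that the odd-parity edge state of Ref. [13] is the first member of a tower, derive the counting law (16), and find the compensating potential (9) to all orders in the interaction. The edge analysis relies on the disparity between the two orbital bandwidths, which is intrinsic to the lattice of rings.

Section II defines the model. Section III solves a single-particle impurity problem, which Sec. IV uses to treat two particles. Section V concludes, and the Appendix proves two technical estimates.

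## II. Physical system

We label the rings by $x\in\mathbb Z$ in the bulk and by $x\geq1$ in the semi-infinite lattice. Odd sites form the sublattice $A$. For odd $x$, the bond $(x,x+1)$ couples equal circulations with amplitude $J_2$ and opposite ones with amplitude $J_3$. For even $x$ the amplitudes are $J_2'$ and $J_3'$. The symmetric ($s$) and antisymmetric ($a$) superpositions of the circulations form two SSH chains [13],

$$h_\sigma=\sum_{x\ \rm odd}t_\sigma|x\rangle\langle x+1|+\sum_{x\ \rm even}t'_\sigma|x\rangle\langle x+1|+{\rm H.c.},\tag{1}$$

with $t_s^{(\prime)}=J_2^{(\prime)}+J_3^{(\prime)}$ and $t_a^{(\prime)}=J_2^{(\prime)}-J_3^{(\prime)}$. The interaction on each ring is $\frac U2[n^+(n^+-1)+n^-(n^--1)+4n^+n^-]$. It gives energy $U$ to $|1_s1_a\rangle$ and $|2_s\rangle+|2_a\rangle$, and energy $2U$ to $|2_s\rangle-|2_a\rangle$.

Parity under exchange of the circulations is conserved. The odd sector has one boson in each chain, and the even sector has both in the same chain. Let $H_{\sigma\tau}=h_\sigma\otimes1+1\otimes h_\tau$, and let $(\mathcal C\psi)(x)=\psi(x,x)$ be the contact amplitude. The two sectors are governed by

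$$H_{\rm o}=H_{sa}+U\mathcal C^\dagger\mathcal C,\qquad H_{\rm e}=(H_{ss}\oplus H_{aa})+\mathcal C^\dagger W\mathcal C,\qquad W=\frac U2\begin{pmatrix}3&-1\\-1&3\end{pmatrix},\tag{2}$$

where $H_{\rm e}$ acts on symmetric wavefunctions.

Sign changes of the local orbitals can reverse any hopping without affecting the interaction. We therefore take all hoppings positive and $U>0$, since reversing $U$ only reflects the spectrum. As found in Ref. [13] for the rings, we assume throughout that both chains are in the same phase:

$$(t_s-t_s')(t_a-t_a')>0.\tag{3}$$

Their Zak phase is $\pi\nu$, with $\nu=0$ for $t_\sigma>t'_\sigma$ and $\nu=1$ otherwise. We abbreviate

$$t=t_s,\quad t'=t_s',\quad T=t+t',\quad \Delta=|t-t'|,\quad \varepsilon=t_a+t_a'.$$

For the rings $\varepsilon\ll T$, and $\varepsilon/T\to0$ at large separations [13]. Below, $c$ and $C$ are positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

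## III. Single particle

At $\varepsilon=0$ the $a$ boson is frozen at a site $j$, and

$$H_{\rm o}=\bigoplus_jh_j,\qquad h_j=h_s+U|j\rangle\langle j|.$$

The chain $h_s$ has the bands $\pm[\Delta,T]$. An energy outside its spectrum is an eigenvalue of $h_j$ exactly when $UG_j(E)=1$, where $G_j(E)=\langle j|(E-h_s)^{-1}|j\rangle$. This function decreases strictly in each spectral gap.

### A. Impurity in the bulk

On the infinite chain, $G_j=G_\infty$ does not depend on $j$. It is negative for $E<-T$ and for $0<E<\Delta$.

Assign factors $\rho$ and $\rho'$ to the two kinds of bond, with

$$t(\rho^{-1}-\rho)=t'(\rho'^{-1}-\rho')=U.$$

Let $\phi_j(x)$ be the product of the factors on the bonds between $j$ and $x$, so that $\phi_j(j)=1$. Substitution gives $h_j\phi_j=E\phi_j$ with $2E=t(\rho+\rho^{-1})+t'(\rho'+\rho'^{-1})$.

Define $\theta,\theta'>0$ by

$$U=2t\sinh\theta=2t'\sinh\theta'.\tag{4}$$

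Then $\rho$ equals $e^{-\theta}$ or $-e^{\theta}$, and likewise for $\rho'$. Two choices are normalizable: both roots positive, or the negative root on the stronger bond only. They give

$$E_+=\sqrt{t^2+\tfrac{U^2}4}+\sqrt{t'^2+\tfrac{U^2}4},\qquad E_-=-\left|\sqrt{t^2+\tfrac{U^2}4}-\sqrt{t'^2+\tfrac{U^2}4}\right|,\tag{5}$$

with $E_+>T$ and $-\Delta<E_-<0$. The states decay as $\phi_j(x)^2\asymp e^{-\kappa_\pm|x-j|}$, where

$$\kappa_+=\theta+\theta',\qquad\kappa_-=|\theta-\theta'|.$$

For $t'=0$, Eq. (5) reduces to the odd strong-link levels of Ref. [13].

We will need the overlap of the normalized states $\chi_j=\phi_j/\|\phi_j\|$. If the bond $(j,j+1)$ has factor $\rho$, splitting the sums at that bond gives

$$\langle\chi_j|\chi_{j+1}\rangle=\frac{\rho(S_L+S_R)}{\sqrt{(S_L+\rho^2S_R)(\rho^2S_L+S_R)}},\tag{6}$$

where $S_L=\sum_{x\le j}\phi_j(x)^2$ and $S_R=\sum_{x>j}\phi_{j+1}(x)^2$. Inversion symmetry makes $S_L=S_R$. The overlap therefore has modulus $1/\cosh\theta$ or $1/\cosh\theta'$, according to the bond.

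### B. Impurity near the edge

Deleting site $0$ gives $G_j=G_\infty-G_{j0}^2/G_\infty$ for $E\neq0$, where $G_{j0}$ is the off-diagonal Green function of the infinite chain. Thus $G_j\to G_\infty$ as $j\to\infty$, together with its derivative, locally uniformly away from the bands and from zero. At $E_\pm$ we have $G_{j0}=\phi_j(0)/U$, so

$$UG_j(E_\pm)=1-\phi_j(0)^2.\tag{7}$$

By the mean value theorem, for large $j$ the operator $h_j$ has exactly one level $E_\pm+v_j$ near $E_\pm$, and $-v_j\asymp e^{-\kappa_\pm j}$.

For $\nu=1$ there is a third family, near $E_0=0$. The chain then has a zero mode $\zeta$ on the odd sites, with $\zeta(j)^2\asymp e^{-\kappa_0j}$ and $\kappa_0=\ln(t'/t)$. Chiral symmetry gives $G_j(E)=\zeta(j)^2/E+O(E)$, uniformly in $j$. For large $j$ there is again exactly one level $v_j$ near zero. It vanishes for even $j$ and is asymptotic to $U\zeta(j)^2$ for odd $j$.

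In all three cases $b\in\{+,-,0\}$, the shifts have a fixed sign for large $j$ and obey

$$|v_j|\asymp e^{-\kappa_bj}\qquad(j\text{ odd if }b=0).\tag{8}$$

### C. Exact edge compensation

Add a potential $V|1\rangle\langle1|$ to $h_s$. This acts only on the $s$ orbital of the first ring and conserves parity.

The restriction of $\phi_j$ to $x\ge1$ violates the eigenvalue equation only at site $1$. The missing term is $t'\phi_j(0)=t'\rho'\phi_j(1)$, and the coefficient $t'\rho'$ is the same for every $j\geq1$. Hence the choice

$$V_+=t'e^{-\theta'}=\sqrt{t'^2+\frac{U^2}{4}}-\frac U2\tag{9}$$

makes $E_+$ an exact eigenvalue for every position of the impurity.

Since $V_+<t'$, the row sums of the compensated chain do not exceed $T$. The impurity has rank one, so all the remaining spectrum lies at or below $T$. Equation (6) still holds with $S_L$ restricted to $x\ge1$. The overlaps are therefore nonzero and approach their bulk values exponentially.

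For any $V\ne V_++U$, the energy $E_+$ is outside the spectrum of $h_s+V|1\rangle\langle1|$. The rank-one resolvent formula, taken relative to $V_+$, gives

$$UG_j(E_+)=1+\frac{V-V_+}{U+V_+-V}\,\phi_j(1)^2.\tag{10}$$

So Eq. (8) holds with $b=+$ for every $V\notin\{V_+,V_++U\}$.

## IV. Two particles

### A. Doublon bands

We first consider the infinite lattice at total momentum $K$. A bound state is an eigenstate whose energy lies outside the continuum of its parity sector at that $K$. A band is a continuous family of bound states over the whole Brillouin zone. Its Zak phase is defined with respect to the center of mass [14]. We will prove the following.

*For every $U>0$, all odd bound states are nondegenerate within their sector, and every odd band has Zak phase $\pi\nu$. If $\varepsilon\le T/\sqrt6$, the same holds for the even bound states above the continuum. The top band of each sector then exists for all $U>0$, and six bands lie above the continuum for $U>2T$.*

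**Contact equation.** Bound states correspond one-to-one to the null vectors of

$$M_{\rm o}=U^{-1}-\Gamma_{sa},\qquad M_{\rm e}=\frac1{4U}\begin{pmatrix}3&1\\1&3\end{pmatrix}-\begin{pmatrix}\Gamma_{ss}&0\\0&\Gamma_{aa}\end{pmatrix},\tag{11}$$

where $\Gamma_{\sigma\tau}=\mathcal C(E-H_{\sigma\tau})^{-1}\mathcal C^\dagger$ is a $2\times2$ matrix in the sublattice index (compare Ref. [6]). Only even powers of $H_{\sigma\tau}$ connect contact configurations, so

$$\Gamma_{\sigma\tau}=\mathcal C\frac{E}{E^2-H_{\sigma\tau}^2}\mathcal C^\dagger=\begin{pmatrix}g_{\sigma\tau}&m_{\sigma\tau}\\ m^*_{\sigma\tau}&g_{\sigma\tau}\end{pmatrix}.\tag{12}$$

Put $f_\sigma(k)=t_\sigma+t'_\sigma e^{-ik}$, $e_1=|f_\sigma(k)|$, $e_2=|f_\tau(K-k)|$ and $D=(E^2-e_1^2-e_2^2)^2-4e_1^2e_2^2$. Then

$$g_{\sigma\tau}=\int\frac{dk}{8\pi}\sum_{\pm,\pm}\frac1{E\pm e_1\pm e_2},\qquad m_{\sigma\tau}=\int\frac{dk}{2\pi}\frac{2E}{D}\,f_\sigma(k)f_\tau(K-k).\tag{13}$$

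At $E=0$ we have $\Gamma=0$, so there is no bound state. At any other energy outside the continuum, the weight $2E/D$ has one sign for all $k$.

**Convexity argument.** As $k$ varies, the product

$$f_\sigma(k)f_\tau(K-k)=\left(t_\sigma t_\tau+t'_\sigma t'_\tau e^{-iK}\right)+t'_\sigma t_\tau e^{-ik}+t_\sigma t'_\tau e^{-iK}e^{ik}$$

traces an ellipse once, possibly flattened to a segment. It never vanishes. By Eq. (3) its winding number is $-\nu+\nu=0$, so the origin lies outside the filled ellipse. That set is convex and contains every weighted average of the curve. Therefore $m_{\sigma\tau}\neq0$.

At $K=0,\pi$, the symmetry $k\to-k$ makes the average real. It then has the same sign as the center of the ellipse:

$$\operatorname{sgn}m_{\sigma\tau}(0)=\operatorname{sgn}(ED),\qquad\operatorname{sgn}m_{\sigma\tau}(\pi)=(-1)^\nu\operatorname{sgn}(ED).\tag{14}$$

Since $m_{sa}\ne0$, the kernel of $M_{\rm o}$ is at most one-dimensional.

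**Even sector.** Take $|K|\le\pi$ and $E$ above the continuum. Then $E>2|f_s(K/2)|\ge\sqrt2\,T$, and so $E^2>12\varepsilon^2$. Equation (12) yields

$$\Gamma_{\sigma\sigma}\ge\frac1E,\qquad\Gamma_{aa}\le\frac{E}{E^2-4\varepsilon^2}<\frac3{2E}.$$

Define the $2\times2$ matrices $M_\pm=W^{-1}-{\rm diag}(g_{ss}\pm|m_{ss}|,\,g_{aa}\pm|m_{aa}|)$. They satisfy $M_+<M_-$, and each has simple eigenvalues. If $M_-\ge0$, then $W^{-1}\ge1/E$, which means $E\geq2U$. The $aa$ entry of $M_+$ is then positive. Thus

$$M_+\le0\quad\text{and}\quad M_-\ge0\quad\text{cannot both hold.}\tag{15}$$

Moreover, $m_{ss}/m_{aa}$ is never negative. At $K=0$ this follows from Eq. (14). Otherwise it follows from

$${\rm Im}\left[e^{iK/2}f_\sigma(k)f_\sigma(K-k)\right]=(t_\sigma^2-t_\sigma'^2)\sin(K/2),$$

which has the same sign for both chains.

Suppose that $M_{\rm e}$ has two independent null vectors. Eliminating the $aa$ components gives $(3-4U\Gamma_{aa})(3-4U\Gamma_{ss})=1$. The two matrices $\Gamma_{\sigma\sigma}$ then commute, so $m_{ss}/m_{aa}$ is real and hence positive. It follows that $M_{\rm e}=M_+\oplus M_-$ with both blocks singular. Since $M_+<M_-$, this forces $M_+\le0\le M_-$, which contradicts (15).

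**Zak phase.** Let $\psi_K$ be a band in a smooth periodic gauge, and set $u_K=e^{-iKX}\psi_K$, with $X$ the mean cell index. Inversion about a cell center maps $u_K$ to $e^{i\vartheta(K)}u_{-K}$. The Berry connections at $K$ and $-K$ then add up to $-\vartheta'(K)$. Integration gives the usual relation $e^{i\mathcal Z}=\xi_0\xi_\pi$, where $\xi_K$ is the inversion eigenvalue [2].

Let $n$ be the number of negative eigenvalues of the relevant matrix in Eq. (11). It is constant along the band, because the kernel stays one-dimensional. At $K=0,\pi$, inversion swaps the two sublattice components. The eigenvector of $\Gamma$ with eigenvalue $g\pm|m|$ thus has $\xi=\pm\operatorname{sgn}m$.

In the odd sector, the upper sign corresponds to $n=0$ and the lower sign to $n=1$. In the even sector, $M_{\rm e}=M_+\oplus M_-$ at these momenta, and (15) fixes $n$:

| Vanishing eigenvalue | lower of $M_+$ | lower of $M_-$ | upper of $M_+$ | upper of $M_-$ |
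|---|---|---|---|---|
| $n$ | 0 | 1 | 2 | 3 |

In both sectors, $\xi_K=(-1)^n\operatorname{sgn}m(K)$. The sign of $ED$ is constant along a band, so Eq. (14) gives $\mathcal Z=\pi\nu$.

**Existence.** Above the continuum, the matrices (11) increase strictly with $E$ and become positive as $E\to\infty$. Each negative eigenvalue therefore produces one bound state at a higher energy. At the top of the odd or even continuum, $g_{sa}$ or $g_{ss}$ diverges, which gives the top bands. If $2T<E<U$, then $\Gamma\ge1/E>1/U$ and both matrices are negative definite. This gives all six bands and completes the proof.

### B. Towers of edge states

We now turn to the odd sector of the semi-infinite lattice, without any edge potential. Let $\mathcal N$ be the number of discrete eigenvalues of $H_{\rm o}$, counted with multiplicity. In these states both bosons are exponentially localized at the edge [15]. We write $h_a=\varepsilon\hat h$, so that $\|\hat h\|=1$, and let $\varepsilon\to0$ at fixed $t$, $t'$, $U$ and $t_a/t_a'$.

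*For every $U>0$,*

$$\boxed{\ \mathcal N=\left[\frac1{\theta+\theta'}+\frac1{|\theta-\theta'|}+\frac{\nu}{\ln(t'/t)}\right]\ln\frac T\varepsilon+O(1).\ }\tag{16}$$

*More precisely, any sufficiently small fixed window around $E_b$ contains $\kappa_b^{-1}\ln(T/\varepsilon)+O(1)$ of these eigenvalues. Here $b=\pm$ for $\nu=0$, and $b=\pm,0$ for $\nu=1$. Only $O(1)$ eigenvalues lie outside the windows.*

A perturbation of rank $r$ changes the number of eigenvalues by at most $r$ in any interval free of essential spectrum. We may therefore switch off the interaction on the sites $j<j_0$, for any fixed $j_0$.

Choose $\delta$ so small that the discs of radius $2\delta$ around $E_+$, $E_-$ and $0$ are disjoint and avoid the bands of $h_s$. By Sec. III B, for small $\delta$ and large $j_0$, each $h_j$ with $j\geq j_0$ has a single level in the disc around $E_b$, at distance less than $\delta/2$ from its center. The windows are $|E-E_b|<\delta$, and we take $\varepsilon<\delta/2$.

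**Outside the windows.** Widely separated bosons produce the essential spectrum $\pm[\Delta-\varepsilon,T+\varepsilon]$. If $E$ lies outside this set and outside the windows, then $[E-\varepsilon,E+\varepsilon]$ avoids the spectrum of $h_s$. The two kinetic terms commute, so on the sites $j\ge j_0$,

$${\rm diag}\,G_j(E+\varepsilon)\le\Gamma_{sa}(E)\le{\rm diag}\,G_j(E-\varepsilon).$$

There are three cases:

- If $E$ lies between a continuum and the window $b=\pm$ just above it, the left side is at least $G_j(E_b-\delta/2)$. As $j\to\infty$, this tends to a number greater than $1/U$.
- If $E$ lies just above a window $b$, the right side is at most $G_j(E_b+\delta/2)$. This tends to a number less than $1/U$.
- If $E<-T-\varepsilon$, the right side is negative.

For large $j_0$, independent of $\varepsilon$, the operator $U^{-1}-\Gamma_{sa}(E)$ is invertible in every case. There is thus no spectrum in these regions. Restoring the interaction on the first sites adds $O(1)$ eigenvalues.

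**Inside a window.** Let $\chi_j$ now denote the normalized eigenvector of the semi-infinite $h_j$ in the window, and define $\Phi|j\rangle=\chi_j\otimes|j\rangle$. The index runs over $j\ge j_0$ for $b=\pm$. For $b=0$ it runs over $j\geq1$, with $\chi_j=\zeta$ and $v_j=0$ when $j<j_0$.

Let $P$ be the spectral projector of $H_{\rm o}$ on the window, and put $S=\Phi^\dagger P\Phi$. For small $\varepsilon$, the map $P\Phi S^{-1/2}$ is unitary onto the range of $P$. The spectrum in the window, measured from $E_b$, is therefore exactly that of the des Cloizeaux Hamiltonian [16]

$$H_{\rm eff}=S^{-1/2}\Phi^\dagger(H_{\rm o}-E_b)P\Phi\,S^{-1/2}.$$

Appendix 1 shows that

$$H_{\rm eff}={\rm diag}(v_j)+\varepsilon(L_\varepsilon+Y),\qquad|Y_{ij}|\le Ce^{-c(i+j)}.\tag{17}$$

Here $L_\varepsilon$ is an operator of period two on $\mathbb Z$, restricted to the index set, and its entries are bounded by $Ce^{-c|i-j|}$. The constants do not depend on $\varepsilon$.

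The first-order term of $H_{\rm eff}$ is $\Phi^\dagger(1\otimes h_a)\Phi$. For $b=\pm$, Eq. (6) shows that $\varepsilon L_0$ is an SSH chain whose hoppings are, up to signs,

$$t_{\rm eff}=\frac{2t_at}{\sqrt{U^2+4t^2}},\qquad t'_{\rm eff}=\frac{2t'_at'}{\sqrt{U^2+4t'^2}}.\tag{18}$$

They are unequal by Eq. (3), and $t_{\rm eff}<t'_{\rm eff}$ exactly when $\nu=1$. For $b=0$ we have $L_\varepsilon=\hat h$. In both cases, for small $\varepsilon$, $L_\varepsilon$ has two separated bands. Each band edge is attained at a single momentum, with curvature bounded away from zero.

**Counting.** Fix a large constant $\mu$. Let $j_*$ be the largest site such that $|v_j|\ge\mu\varepsilon$ for all $j_0\le j\le j_*$, where only odd $j$ count if $b=0$. By Eq. (8),

$$j_*=\kappa_b^{-1}\ln(T/\varepsilon)+O(1),\qquad|v_j|/\varepsilon\le Ce^{-\kappa_b(j-j_*)}\quad(j>j_*).\tag{19}$$

For $b=0$ we discard the sites $j<j_0$, which changes the count by $O(1)$. Let $B$ be the restriction of $L_\varepsilon+{\rm diag}(v_j)/\varepsilon$ to $[j_0,j_*]$.

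For $b=\pm$, all eigenvalues of $B$ have modulus at least $\mu-2$. For $b=0$, its odd block is at least $\mu$, its even block vanishes, and the coupling between them has norm at most one. Completing the square and using inequality (A1) place its spectrum in $[-1/\mu,0]\cup[\mu,\infty)$. In both cases the spectrum of $B$ stays a fixed distance from the bands of $L_\varepsilon$.

Let $L^<$ and $L^>$ be the restrictions of $L_\varepsilon$ to $j\le j_*$ and $j>j_*$. Attaching a copy of $L^<$ to the sites beyond $j_*$ gives

$$(H_{\rm eff}/\varepsilon)\oplus L^<=(B\oplus L_\varepsilon)+Z.$$

Equations (17) and (19) imply $|Z_{ij}|\le C\omega_i\omega_j$. Here $\omega_j=e^{-c|j-j_*|}$ on the infinite chain, and $\omega_j=e^{-c|j-j_*|}+e^{-cj}$ on the block $B$. Since $\sum_j\omega_j$ is bounded, the Cauchy-Schwarz inequality gives $\pm Z\le C\,{\rm diag}(\omega_j)$.

By Appendix 2, the right side has $j_*+O(1)$ eigenvalues outside the bands of $L_\varepsilon$. The same result, applied to $L^<\oplus L^>$ with $B$ absent, shows that $L^<$ accounts for only $O(1)$ of them. Equation (19) now proves Eq. (16).

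The first level of the upper tower, $v_1\simeq-t'^2/U$ at large $U$, is the edge mismatch of Ref. [13]. The other levels are of higher order in $1/U$, so a second-order theory cannot resolve them. As in an Efimov spectrum [17], the logarithm counts a geometric sequence of levels down to a cutoff.

**Bound states in the continuum.** Two distant $s$ bosons give the even sector the continuum

$$[-2\min(t,t'),\,2\min(t,t')]\ \cup\ \pm[2\Delta,2T].$$

Every odd edge state in this set is an exact bound state in the continuum, protected by parity. The window around zero always lies in it. *In the topological phase there are thus at least $\ln(T/\varepsilon)/\ln(t'/t)-O(1)$ bound states in the continuum, for every $U\neq0$ and without any impurity.* The other two towers are also embedded whenever $E_\pm$ lies in the interior of this set.

**Weak interactions.** The count becomes a power law if $U$ is lowered together with $\varepsilon$. Suppose that a closed interval inside $(T+2\varepsilon,E_+-2\varepsilon)$ contains $n$ levels of the operators $h_j$. Since $\|h_a\|=\varepsilon$, its $\varepsilon$-neighborhood contains at least $n$ eigenvalues of $H_{\rm o}$ and no essential spectrum.

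Regard $E_+$ and $\kappa_+$ as functions of the interaction. For even $j$ and any $\tilde U>0$, Eq. (7) reads

$$G_j\big(E_+(\tilde U)\big)=\frac{1-e^{-\kappa_+(\tilde U)j}}{\tilde U}.$$

Hence $h_j$ has a level in $[E_+(U/2),E_+(3U/4)]$ for every even $j$ with

$$\frac{\ln2}{\kappa_+(U/2)}\le j\le\frac{\ln4}{\kappa_+(3U/4)}.$$

As $U\to0$, we have $\kappa_+\sim UT/(2tt')$ and $E_+-T\sim U^2T/(8tt')$. The range of $j$ thus has asymptotic length $2\ln2/[3\kappa_+(U)]$. For $U=9\sqrt{\varepsilon tt'/T}$ and small $\varepsilon$, the energy interval has the required margins. Therefore

$$\sup_U\mathcal N\ge c\sqrt{T/\varepsilon}.\tag{20}$$

A similar square-root growth with the mass ratio is known for one-dimensional trimers [18].

### C. Topological edge doublon

Finally, we add the edge potential of Sec. III C to the odd sector. Let $\Lambda=E_+-T$ and $\gamma=|t_{\rm eff}-t'_{\rm eff}|$. For every $U>0$ the following statements hold.

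*(i) If $V=V_+$, $\nu=1$ and*

$$\varepsilon^2<\gamma(\Lambda-\varepsilon),\tag{21}$$

*then there is a discrete eigenvalue in $[E_+,E_++\beta]$, where $\beta=\varepsilon^2/(\Lambda-\varepsilon)<\gamma$.*

*(ii) If $V=V_+$ and $\varepsilon\to0$, the window around $E_+$ contains only $O(1)$ discrete eigenvalues. Exactly $\nu$ of them lie within $c\varepsilon$ of $E_+$. For $\nu=1$, this state has energy $E_++O(\varepsilon^2)$.*

*(iii) For any fixed $V\notin\{V_+,V_++U\}$, the window still contains $\kappa_+^{-1}\ln(T/\varepsilon)+O(1)$ discrete eigenvalues.*

Statement (iii) follows from Eq. (10) and the count inside a window in Sec. IV B.

For $V=V_+$, we keep the interaction on all sites and build $\Phi$ from the exact states of Sec. III C. All the $v_j$ vanish. The operator $\mathcal J=\Phi^\dagger(1\otimes h_a)\Phi$ has zero diagonal and nonzero nearest-neighbor hoppings, which converge to (18). Its essential spectrum avoids $(-\gamma,\gamma)$. Its unique zero-energy solution lives on the odd sites, with asymptotic ratio $-t_{\rm eff}/t'_{\rm eff}$ per cell. Hence $\dim\ker\mathcal J=\nu$.

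Now $H_{\rm eff}=\mathcal J+O(\varepsilon^2)$, and $\mathcal J/\varepsilon$ does not depend on $\varepsilon$. This gives the last two claims of (ii). The first claim follows from Eq. (17) and Appendix 2 with $B$ absent.

To prove (i), note that the compression of $H_{\rm o}$ to the orthogonal complement of the range of $\Phi$ is at most $T+\varepsilon$. The coupling to that complement has norm at most $\varepsilon$. Eliminating it at an energy $E\in[E_+,E_++\beta]$ leaves the operator

$$\mathcal J+X(E),\qquad X(E)=\Sigma(E)-(E-E_+),\qquad0\le\Sigma(E)\le\beta.$$

Since $\|X(E)\|\le\beta<\gamma$, these energies lie outside the essential spectrum.

Choose $\gamma'\in(\beta,\gamma)$ and also eliminate the spectral subspace $|\mathcal J|\ge\gamma'$, whose block is invertible whenever $\|X\|\le\beta$. What remains is a finite Hermitian matrix. It depends continuously and monotonically on $X$, because its variation has the form $F^\dagger\,\delta X\,F$. At $X=0$ one of its ordered eigenvalues is zero. That eigenvalue is nonnegative at $E=E_+$, where $X\ge0$, and nonpositive at $E=E_++\beta$, where $X\le0$. It vanishes somewhere in between, which proves (i).

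For large $U$, Eq. (18) gives $t_{\rm eff}\simeq2|J_2^2-J_3^2|/U$, and $V_+\simeq t'^2/U$. These agree with the hopping of Ref. [13] and, for $\varepsilon\ll T$, with the total pair shift applied there. That shift is shared equally between the two orbitals, which cancels the first level at leading order. Equation (9) gives the whole shift to the $s$ orbital and cancels every level.

Condition (21) holds far from strong coupling. For instance, take $U=t'=1$, $t=0.3$, $t'_a=0.04$ and $t_a=0.01$. The closed formulas give $V_+\approx0.618$, $\gamma\approx0.031$ and $\beta\approx0.007$. There is therefore an edge doublon with energy between $1.70$ and $1.71$, inside the even continuum $[1.4,2.6]$.

## V. Conclusion

We have treated two bosons in the orbital SSH lattice without assuming strong interactions or decoupled dimers. Because the two chains share their topological phase, no interaction strength can change the Zak phase of an odd doublon band. For $\varepsilon\le T/\sqrt6$, the same is true of the even bands above the continuum.

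The edge supports towers of two-boson states, counted by Eq. (16). The Zak phase enters that law through an additional tower, which consists of bound states in the continuum. A potential on one orbital of one ring removes the upper tower at any $U$, and leaves a mid-gap doublon precisely in the topological phase.

The edge results concern the odd sector, and we have bounded the remainder in Eq. (16) without evaluating it. The even-sector edge states at finite $U$ are not determined here.

## Appendix

### 1. Locality of the effective Hamiltonian

We compare $H_{\rm eff}$ with the same construction for a periodic reference system. For $b=\pm$, the reference is the infinite interacting lattice. For $b=0$, it has $U=0$, with the $s$ boson on the half-line and the $a$ boson on $\mathbb Z$. Its effective Hamiltonian defines $\varepsilon L_\varepsilon$, and equals $\varepsilon\hat h$ for $b=0$.

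The reference vector $\chi_j^{\rm ref}$ solves the eigenvalue equation of $h_j$ up to an error $O(e^{-cj})$. Since the level is isolated, we can choose signs so that $\|\chi_j-\chi_j^{\rm ref}\|\le Ce^{-cj}$.

Write $P$ as a resolvent integral over $|z-E_b|=\delta$ and expand in $\varepsilon$. On this contour the resolvents $R_l=(z-h_l)^{-1}$ are uniformly bounded. Consider the $(i,j)$ entry, at order $\varepsilon^n$, of $S$ or of $\Phi^\dagger(H_{\rm o}-E_b)P\Phi$. It is a sum over at most $2^n$ nearest-neighbor paths $i=l_0,\dots,l_n=j$ of contour integrals, with bounded weights, of

$$\langle\chi_i|R_{l_0}R_{l_1}\cdots R_{l_n}|\chi_j\rangle.$$

The entry therefore vanishes for $|i-j|>n$ and is at most $C^{n+1}$.

We claim that it differs from its reference value by at most $C^{n+1}e^{-cj}$. If $n\ge j/4$ or $j\le2j_0$, it suffices to enlarge $C$. Otherwise, every site of the path exceeds $3j/4$. We first replace the vectors by their reference values. We then replace the resolvents one at a time, starting from the right, using

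$$R_l-R_l^{\rm ref}=R_l\,(h_l-h_l^{\rm ref})\,R_l^{\rm ref}.$$

For $b=\pm$, regard the half-line as part of an infinite chain with the bond $(0,1)$ cut. Then $h_l-h_l^{\rm ref}$ is supported on the sites $0$ and $1$, also when $V\neq0$. It acts on a product of reference resolvents applied to $\chi_j^{\rm ref}$. Conjugation by $e^{c|x-j|}$ changes each $h_l^{\rm ref}$ by $O(c)$ in norm, so for small $c$ the resolvents remain uniformly bounded [15]. The components at $0$ and $1$ are thus at most $C^{n+1}e^{-cj}$.

For $b=0$, the difference is $U|l\rangle\langle l|$. It acts on a multiple of $\zeta$, and $\zeta(l)=O(e^{-cj})$. This proves the claim in both cases.

The range, size and difference bounds are preserved, with a larger $C$, under products of power series. They also survive the binomial expansion of $S^{-1/2}$, because $S=1$ at order zero. They therefore hold for $H_{\rm eff}$, whose zeroth order is ${\rm diag}(v_j)$. Summing the orders $n\ge\max(1,|i-j|)$ for small $\varepsilon$ gives Eq. (17). The same series shows that the Bloch matrix of $L_\varepsilon$ is jointly analytic in $\varepsilon$ and $K$.

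### 2. Counting eigenvalues up to the band edges

Let $L$ be a Hermitian operator of period two on $\mathbb Z$ with exponentially decaying entries. Assume that its two bands are separated by more than $\eta$, and that each band edge is attained at one momentum with nonzero curvature. Let $B$ be a Hermitian $n\times n$ matrix whose spectrum is at distance at least $\eta$ from these bands. Put $A=B\oplus L$. Suppose that $\pm Z\le w^2$, where $w$ is diagonal and

$$\sum_{j\in B}w_j^2+\sum_{j\in\mathbb Z}(1+|j-j_*|)^2w_j^2\le C.$$

*Then $A+Z$ has $n+O(1)$ eigenvalues outside the bands of $L$. The remainder is bounded independently of $n$, $B$ and $j_*$, and uniformly for $L=L_\varepsilon$ with small $\varepsilon$.*

Consider first the energies at distance at least $\eta/2$ from the bands. The trace norm of $Z$ is at most ${\rm tr}\,w^2$. So $Z$ is the sum of an operator of norm at most $\eta/4$ and an operator of bounded rank. The first does not change the number of eigenvalues in this region, and the second changes it by $O(1)$. The region therefore contains $n+O(1)$ eigenvalues.

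It remains to bound the count in each of the four intervals $(p,q)$ of length $\eta/2$ adjacent to the band edges. These contain no spectrum of $A$. Let $Q_+$ and $Q_-$ be its spectral projectors above and below the interval.

We claim that $\|w\psi\|^2\le\langle\psi|(A-q)|\psi\rangle$ on a subspace of bounded codimension in the range of $Q_+$. On the spectral subspace where $A-q\ge\eta/2$, the operator $w(A-q)^{-1/2}$ has bounded Hilbert-Schmidt norm. The only other possible contribution is a band $e(K)$ with minimum $e(K_0)=q$.

For that band we use the usual one-dimensional threshold subtraction [19]. Write $\psi(j)=\int dK\,b_K(j)\hat\psi(K)$ over $|K-K_0|\le\pi$, with the Bloch phases referred to the cell of $j_*$. Then

$$e(K)-q\ge c|K-K_0|^2,\qquad|b_K(j)-b_{K_0}(j)|\le C(1+|j-j_*|)\,|K-K_0|.$$

Under the single condition $\int\hat\psi\,dK=0$, we may replace $b_K$ by $b_K-b_{K_0}$. The kernel $w_j[b_K(j)-b_{K_0}(j)]/\sqrt{e(K)-q}$ also has bounded Hilbert-Schmidt norm.

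Thus $w\psi=\Theta(A-q)^{1/2}\psi$ for an operator $\Theta$ with $\|\Theta\|_{\rm HS}\le C$. At most $C^2$ singular values of $\Theta$ exceed one. Removing the corresponding directions proves the claim. The same argument applies to $Q_-$ and $p-A$.

On the sum of the two resulting subspaces, the compression $\tilde A$ of $A+Z$ has one diagonal block at least $q$ and the other at most $p$. For any such Hermitian block operator and $p<E<q$,

$${\rm Re}\,\langle\psi_+-\psi_-|(\tilde A-E)|\psi_++\psi_-\rangle\ge\min(q-E,E-p)\,\|\psi_++\psi_-\|^2.\tag{A1}$$

Hence $\tilde A$ has no spectrum in $(p,q)$. Restoring the $O(1)$ removed directions is a change of bounded rank, so $A+Z$ has $O(1)$ eigenvalues there. This completes the proof.
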